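# CONICAL SPACE-TIMES: THE SOURCES ALLOWED BY THE ENERGY CONDITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smooth matter distributions that generate the conical space-time of angle $2\pi\lambda$, assuming no symmetry in the core. We prove that a uniformly bounded, null geodesically complete source obeying the null energy condition must be static and boost invariant. Under the weak energy condition, the coefficient $\mu$ of its delta function satisfies $\lambda\ln(1/\lambda)<4G\mu<(1-\lambda^2)/2\lambda$ for $\lambda<1$. Every value in this interval occurs, even under the dominant energy condition. Under the strong energy condition the space-time is a direct product and $4G\mu=1-\lambda$.

## I. Introduction

The locally flat metric

$$ds^2=-dt^2+dz^2+d\rho^2+\lambda^2\rho^2d\theta^2 \tag{1}$$

was related to a line source by Sokolov and Starobinskii [1], and Vilenkin [2] identified it with the field of a straight cosmic string. Hiscock, Gott and Linet [3] then matched it to cylinders of matter. Dahia and Romero [4] obtained the source directly, by defining the Einstein tensor of a product of two surfaces as a distribution. In our signature their result reads

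$$T^t_t=T^z_z=-\mu\,\delta^{(2)}(\rho),\qquad 4G\mu=1-\lambda. \tag{2}$$

Such a formula describes a physical string only if it agrees with the thin limit of smooth sources. Geroch and Traschen [5] showed that this is not automatic, since different smoothings of the same cone can have different masses per unit length.

In this paper we measure this ambiguity exactly for matter obeying the energy conditions. The core may a priori depend on $t$ and $z$, rotate, and have any topology. We prove the following for the sources defined in Section II.

1. The null energy condition forces the metric to have the form $N^2(-dt^2+dz^2)+h$, where $N$ and $h$ are defined on a plane. In particular, the equality $T^t_t=T^z_z$ is a consequence of the exterior geometry.
2. For $0<\lambda<1$, under either the weak or the dominant energy condition, the set of possible masses is exactly the interval
$$\lambda\ln\frac1\lambda<4G\mu<\frac{1-\lambda^2}{2\lambda}. \tag{3}$$
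3. The strong energy condition forces the product form assumed in [4], and with it the value (2).

Distributional treatments of the cone have been extended by Clarke, Vickers and Wilson [6] and by Garfinkle [7]; see the review [8]. They assign a curvature to the singular metric, but do not classify its smooth sources. The relation between mass and angular deficit was studied for symmetric cores by Garfinkle [9], Futamase and Garfinkle [10], Frolov, Israel and Unruh [11], and Sjödin and Vickers [12]. In particular, the first identity in (11) below is known under cylindrical symmetry. To our knowledge the rigidity statement is new, and the interval (3) is new even with symmetry.

We use two ideas from elsewhere. The first is Galloway's null splitting theorem [13], which belongs to a line of work relating energy conditions to the absence of causal shortcuts [14]. The second is Jacobi field comparison with a weight, developed by Wylie and Yeroshkin [15] and applied to substatic manifolds by Borghini and Fogagnolo [16]. What we add is a volume argument that produces the null lines required by [13], and a convex hull argument that turns the comparison into (3).

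## II. Preliminary concepts and definitions

We use the signature $(-+++)$ and define $T_{\mu\nu}$ by $G_{\mu\nu}=8\pi GT_{\mu\nu}$. We write NEC, WEC, DEC and SEC for the null, weak, dominant and strong energy conditions [17]. Each of the last three implies the first. Throughout, $\lambda>0$ and

$$h_c=d\rho^2+\lambda^2\rho^2d\theta^2,\qquad \alpha=2\pi(1-\lambda).$$

Let $\Sigma_0$ be a connected surface consisting of a compact piece $D$ and the end $\{\rho\ge R\}$, joined along $\rho=R$. On $X=\mathbb R_z\times\Sigma_0$ fix a metric $\bar h$ which is the sum of $dz^2$ and a smooth extension of $h_c$ to $\Sigma_0$.

**Definition 1.** A *source* of (1) is a smooth, null geodesically complete Lorentzian metric $g$ on $M=\mathbb R_t\times X$ which equals (1) in the *exterior* $\rho\ge R$ and satisfies, for some constant $C$,

$$-C\,dt^2+C^{-1}\bar h\ \le\ g\ \le\ -C^{-1}dt^2+C\,\bar h \tag{4}$$

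as quadratic forms. The region $\mathbb R^2\times D$ is the *core*.

Condition (4) says that the core does not degenerate as $t$ or $z$ tends to infinity. No bound on derivatives of $g$ is assumed.

**Definition 2.** A *warped cone* is a metric

$$g=N^2(-dt^2+dz^2)+h \tag{5}$$

on $\mathbb R^2\times\Sigma$, where $(\Sigma,h)$ is a complete connected surface and $N>0$ is a smooth function on $\Sigma$. We require that $\Sigma$ have the form $\{\rho>R\}\times S^1$ outside a compact set, and that $N-1$, $h-h_c$, $\rho\nabla N$ and $\rho\nabla(h-h_c)$ tend to zero uniformly as $\rho\to\infty$. Norms and derivatives in this requirement refer to $h_c$.

The second definition allows matter with decaying tails. Let $K$, $\Delta$ and $dS$ be the Gaussian curvature, Laplacian and area element of $h$, and put $A=\ln N$. With $a,b\in\{t,z\}$ and $i,j$ tangent to $\Sigma$, the Ricci tensor of (5) is

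$$R_{ab}=-\Big(\frac{\Delta N}{N}+|\nabla A|^2\Big)g_{ab},\qquad R_{ai}=0,\qquad R_{ij}=Kh_{ij}-\frac2N\nabla_i\nabla_jN. \tag{6}$$

Hence $T^a_b=-U\delta^a_b$. The energy density $U$ and the transverse principal pressures $p_1,p_2$ are given by

$$q\equiv8\pi GU=K-\frac{\Delta N}{N},\qquad 8\pi Gp_{1,2}=\frac{2\nu_{2,1}}{N}+|\nabla A|^2, \tag{7}$$

where $\nu_1,\nu_2$ are the eigenvalues of the Hessian of $N$.

For an orthonormal pair $e,\tau$ tangent to $\Sigma$, put

$$m=K+|\nabla A|^2,\qquad \Theta(e)=\frac{\nabla^2N(e,e)-\nabla^2N(\tau,\tau)}{N}.$$

A null vector $k$ with transverse part $e$ has ${\rm Ric}(k,k)=m-\Theta(e)$, and $\Theta(\tau)=-\Theta(e)$. Thus the NEC is equivalent to

$$m\ge|\Theta(e)|\quad\text{for all unit }e. \tag{8}$$

The WEC adds $q\ge0$, and the DEC is $U\ge|p_1|,|p_2|$.

Finally, define

$$\mu=\int_\Sigma UN^2\,dS,\qquad \mu_0=\int_\Sigma U\,dS,\qquad E=\int_\Sigma|\nabla A|^2dS.$$

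The number $\mu$ is the Killing energy per unit exterior length. Since the space-time volume element is $N^2dS\,dt\,dz$, it is the coefficient of the delta function in the thin limit. The number $\mu_0$ is the proper mass per unit length.

## III. The mass of a warped cone

**Theorem 1.** *Let $g$ be a warped cone obeying the NEC.*

*(a) The surface $\Sigma$ is diffeomorphic to the plane, and $\lambda\le N^2\le1/\lambda$. In particular $\lambda\le1$, with equality only for Minkowski space.*

*(b) If the WEC holds and $\lambda<1$, then $\mu$ satisfies (3), and*

$$0\le\alpha-8\pi G\mu_0\le\frac{2\pi}{1+\lambda}\Big[\frac{1-\lambda^2}{2\lambda}-\lambda\ln\frac1\lambda\Big].$$

*(c) If the SEC holds, then $N\equiv1$, $K\ge0$ and $4G\mu=4G\mu_0=1-\lambda$.*

For $\sigma=\pm1$ we introduce the weight $W=N^{2\sigma}$ and the metric $h_\sigma=Wh$. Its curvature satisfies $K_\sigma dS_\sigma=(K-\sigma\Delta A)dS$. In particular,

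$$K_1\,dS_1=(q+|\nabla A|^2)\,dS,$$

so $K_1\ge0$ under the WEC.

Definition 2 has the same consequences for each of $h$, $h_1$ and $h_{-1}$. Large circles $\rho={\rm const}$ are strictly convex, and their total geodesic curvature tends to $2\pi\lambda$. The $r$-neighbourhood of a compact set has area $\pi\lambda r^2(1+o(1))$.

Let us rewrite (8) using the Hessian and an orthonormal pair $e,\tau$ of $h_\sigma$. The conformal transformation rules give

$$m\,dS=\big[K_\sigma+\sigma(A_{ee}+A_{\tau\tau})+A_e^2+A_\tau^2\big]dS_\sigma,$$

$$\Theta\,dS=\big[A_{ee}-A_{\tau\tau}+(1+2\sigma)(A_e^2-A_\tau^2)\big]dS_\sigma.$$

The term $A_{\tau\tau}$ cancels in the inequality $m+\sigma\Theta\ge0$. Along a unit speed geodesic of $h_\sigma$ with tangent $e$ we have $W''/W=2\sigma A_{ee}+4A_e^2$, so that

$$K_\sigma+\frac{W''}{W}\ \ge\ (1-\sigma)A_e^2+(1+\sigma)A_\tau^2\ \ge\ 0.$$

Let $J$ be a Jacobi field along this geodesic, $J''=-K_\sigma J$. As long as $J>0$, the Wronskian $J'W-JW'$ does not increase. If $\Gamma$ is its initial value, then $(J/W)'\le\Gamma/W^2$.

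Along geodesics that minimize the distance from a fixed compact set, $W\to1$ uniformly. Therefore, up to the cut point,

$$J(r)\le\Gamma^+r+o(r) \tag{9}$$

uniformly, where $\Gamma^+=\max(\Gamma,0)$.

**Proof of (a).** For geodesics issuing from a point $p$ we have $\Gamma=W(p)$. By (9), the ball of radius $r$ has area at most $\pi W(p)r^2(1+o(1))$. Thus $\lambda\le N(p)^{2\sigma}$ for both signs of $\sigma$.

The same argument applies to a connected $j$-sheeted cover of $\Sigma$, whose area growth is $j\pi\lambda r^2$. It gives $j\lambda\le1$. The fundamental group of a noncompact surface is free, and a nontrivial free group has subgroups of every finite index. Hence $\Sigma$ is simply connected, so it is a plane.

Taking limits over large discs, the Gauss–Bonnet and divergence theorems now give

$$\int K\,dS=\alpha,\qquad\int\Delta A\,dS=\int\Delta(N^2)\,dS=0. \tag{10}$$

If $\lambda=1$, then $N\equiv1$ and $K=m\ge0$. By (10), $K\equiv0$. ∎

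**Proof of (c).** By (6), $R_{tt}=\frac12\Delta(N^2)$, which is nonnegative under the SEC. By (10) it vanishes. Since $N\to1$ at infinity, the maximum principle gives $N\equiv1$. Then $q=m=K\ge0$, and (10) gives the mass. ∎

**Proof of (b).** The functions $q$ and $|\nabla A|^2$ are nonnegative and their sum has integral $\alpha$, so $E$ is finite. Moreover $N^2(m-q)=\frac12\Delta(N^2)$. Thus

$$8\pi G\mu_0=\int q\,dS=\alpha-E,\qquad\int m\,dS=\alpha+E,\qquad 8\pi G\mu=\int N^2q\,dS=\int N^2m\,dS. \tag{11}$$

We shall estimate how much of $q$ can lie where $N$ is large, and how much of $m$ where $N$ is small.

Let $H\subset\Sigma$ be a smooth closed disc. Denote by $n$, $k$ and $dl$ the outward normal, geodesic curvature and length element of $\partial H$ in the metric $h$. In the metric $h_\sigma$ we have $k_\sigma dl_\sigma=(k+\sigma\partial_nA)dl$.

For the normal $h_\sigma$-geodesics leaving $H$, the initial data are $J(0)=1$ and $J'(0)=k_\sigma$. Hence $\Gamma\,dl_\sigma=N^{2\sigma}(k-\sigma\partial_nA)dl$. Integrate (9) over the $r$-neighbourhood of $H$ and let $r\to\infty$. For $\sigma=-1$ this gives

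$$2\pi\lambda\le\oint_{\partial H}N^{-2}\,k_1^+\,dl_1. \tag{12}$$

For $\sigma=1$ we also have $J\le1+k_1r$, because $K_1\ge0$. Using the better of the two bounds on each geodesic, we obtain

$$2\pi\lambda\le\oint_{\partial H}\Big[\min\{N^2(k-\partial_nA),\ k+\partial_nA\}\Big]^+dl. \tag{13}$$

We choose $H$ by the lemma in the Appendix, which provides a smooth substitute for the convex hull of a compact domain $S$. For every small $\eta$ it gives a convex disc $H\supset S$ whose boundary has bounded length. This boundary is geodesic except at points within distance $\eta$ of $\partial S$ where its outward normal points away from $S$.

*The region where $N$ is large.* Let $s\in(1,1/\lambda)$ be a regular value of $N^2$, and suppose that the compact set $S=\{N^2\ge s\}$ is nonempty. Take its hull $H$ in the metric $h_1$. Wherever $k_1>0$ we have $N^2\ge s-O(\eta)$. By (12) and Gauss–Bonnet,

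$$2\pi\lambda\,(s-O(\eta))\le\oint k_1\,dl_1=2\pi-\int_HK_1\,dS_1\le2\pi-\int_Sq\,dS.$$

Letting $\eta\to0$ gives

$$\int_{\{N^2\ge s\}}q\,dS\le2\pi(1-\lambda s). \tag{14}$$

*The region where $N$ is small.* Let $s\in(\lambda,1)$ be a regular value, and suppose that $S=\{N^2\le s\}$ is nonempty. This time take the hull in the metric $h$.

Where $k=0$, the two entries of the minimum in (13) have opposite signs, so the integrand vanishes. Where $k>0$, the normal points away from $S$. Since $\nabla A$ is an outward normal along $\partial S$, at these points $\partial_nA\ge-O(\eta)$ and $N^2\le s+O(\eta)$. As the length of $\partial H$ is bounded, (13) yields

$$2\pi\lambda\le(s+O(\eta))\Big(2\pi-\int_HK\,dS\Big)+O(\eta).$$

Because $m\ge0$, we have $\int_Sm\,dS\le\int_Hm\,dS\le\int_HK\,dS+E$. Letting $\eta\to0$ gives

$$\int_{\{N^2\le s\}}m\,dS\le2\pi\Big(1-\frac\lambda s\Big)+E. \tag{15}$$

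Both (14) and (15) are trivial for empty sets, and almost every $s$ is a regular value. We may therefore integrate in $s$. Using (11) and part (a),

$$8\pi G\mu\le\alpha-E+2\pi\int_1^{1/\lambda}(1-\lambda s)\,ds=2\pi\,\frac{1-\lambda^2}{2\lambda}-E, \tag{16}$$

$$8\pi G\mu\ge\alpha+E-\int_\lambda^1\Big[2\pi\Big(1-\frac\lambda s\Big)+E\Big]ds=2\pi\lambda\ln\frac1\lambda+\lambda E. \tag{17}$$

If $E>0$, these imply (3). If $E=0$, then $4G\mu=1-\lambda$, which also lies strictly inside the interval. Comparing (16) with (17) bounds $(1+\lambda)E$, and (11) then gives the assertion about $\mu_0$. ∎

## IV. Application to rotationally symmetric cores

We now show that (3) cannot be improved.

**Theorem 2.** *Let $0<\lambda<1$. Every $\mu$ satisfying (3) is the mass of a rotationally symmetric source of the form (5) which obeys the DEC. The radius $R$ of its core can be prescribed.*

**Proof.** Let $Y(x)$ be a smooth function equal to $1$ for $x\le0$ and to $\lambda$ for $x\ge1$, with $Y'<0$ in between. Let $0\le\chi\le1$ be smooth with compact support in $(0,1)$. For $|\kappa|\le\kappa_0<1$ define $a(x)$ by

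$$a'=-\frac{\kappa\chi Y'}{2Y},\qquad a(1)=0.$$

For small $\epsilon>0$ put

$$h=f(\xi)^2(d\xi^2+d\theta^2),\qquad\frac{d\ln f}{d\xi}=Y(\epsilon\xi),\qquad A=a(\epsilon\xi).$$

For $\xi\le0$ this is a flat disc with $N$ constant, which closes smoothly at $\xi=-\infty$. For $\xi\ge1/\epsilon$ it is the metric (1), with $\rho=f/\lambda$. Since $h$ is complete and $N$ lies between positive constants, the space-time is geodesically complete and satisfies (4). Multiplying $f$ by a constant changes $R$ without changing $\mu$.

Here $f^2K=-\epsilon Y'$. The eigenvalues of $f^2\nabla^2N/N$ are $\epsilon^2(a''+a'^2)-\epsilon a'Y$ and $\epsilon a'Y$. By (7),

$$8\pi Gf^2U=-\epsilon Y'-\epsilon^2(a''+a'^2),$$

$$8\pi Gf^2p_1=2\epsilon a'Y+\epsilon^2a'^2,\qquad 8\pi Gf^2p_2=-2\epsilon a'Y+\epsilon^2(2a''+3a'^2).$$

Outside the support of $\chi$ the pressures vanish and $U\ge0$. On the support, $|Y'|$ is bounded away from zero and $2|a'|Y\le\kappa_0|Y'|$. Hence the DEC holds for small $\epsilon$, uniformly in $\kappa$.

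By (11),

$$4G\mu=\int_0^1e^{2a}\big(-Y'+\epsilon a'^2\big)\,dx.$$

Letting $\epsilon\to0$ and then $\chi\to1$, this tends to

$$I(\kappa)=\int_\lambda^1(\lambda/Y)^\kappa\,dY.$$

We have $I(1)=\lambda\ln(1/\lambda)$ and $I(-1)=(1-\lambda^2)/2\lambda$. Given a value in (3), choose $\kappa_0$, then $\chi$, then $\epsilon$, so that the masses at $\kappa=\pm\kappa_0$ lie on opposite sides of it. Continuity in $\kappa$ completes the proof. ∎

In these examples $N^2$ on the axis approaches $\lambda^\kappa$. The bounds on $N$ in Theorem 1(a) are therefore sharp as well.

## V. Extension to general 4-dimensional space-times

So far we have assumed the form (5). We now derive it.

**Theorem 3.** *Every source obeying the NEC is isometric to a warped cone, by an isometry which is the identity in the exterior.*

We first record some consequences of (4). Causal curves have $\bar h$-speed at most $C$, and curves of speed less than $1/C$ are timelike. Thus $M$ is globally hyperbolic. The boundary of the chronological future of a set, if nonempty, is the graph $t=\varphi(y)$ of a $C$-Lipschitz function on all of $X$.

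Write the volume element of $g$ as $w\,dt\,d{\rm vol}_{\bar h}$. The quadratic forms satisfying (4) make up a compact set of Lorentzian forms for which $\partial_t$ is timelike. Hence there is a constant $C_1$ such that

$$w\le C_1,\qquad|dz(k)|\le C_1|g(\partial_t,k)|\quad\text{for all null }k. \tag{18}$$

In the exterior $w=1$, and $\rho^2$ is convex along geodesics. So a geodesic that leaves the core never returns, and $\rho$ increases along it from then on.

### A. The core provides no shortcut

We claim that *if $p$ and $p'$ lie in the exterior and $p'\in J^+(p)$, then $t-z$ is no smaller at $p'$ than at $p$.*

Suppose otherwise. After translating $t$, we may assume that $t-z$ equals $0$ at $p$ and $-4b<0$ at $p'$. The idea is that a light front which overtakes the exterior light rays must be fed through the core, whose cross-section is too small to feed it.

Fix an interior point $x_*$ of $D$. Let $P_n$ be the latest point of the line $\{z=-n,\ x=x_*\}$ that belongs to $J^-(p)$. Let $t=\varphi_n(y)$ be the boundary of $J^+(P_n)$, and put $\psi_n=\varphi_n-z$. Then $\psi_n=0$ at the spatial position of $p$, and $\psi_n\le-4b$ at that of $p'$.

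Let $x,x'$ be points of the end at distance $d$ within the end, and let $z'>z$. A light signal travelling in the exterior gives

$$\psi_n(z',x')\le\psi_n(z,x)+\frac{d^2}{2(z'-z)}.$$

Fix a large $R_1$ and let $\Lambda=\{R\le\rho\le R_1\}$. By the last inequality there is an $\ell$, independent of $n$, such that

$$\psi_n\le-3b\ \text{ on }[\ell,\infty)\times\Lambda,\qquad\psi_n\ge-b\ \text{ on }(-\infty,-\ell]\times\Lambda. \tag{19}$$

Consider the two subsets of $X$

$$Q=[\ell,\ell+R_1]\times\Lambda,\qquad B=[-\ell-1,-\ell]\times D,$$

and take $n>\ell+1$.

Let $\gamma(s)$ be a null generator of $\partial J^+(P_n)$, affinely parametrized from $P_n$, which reaches a point over the interior of $Q$. The function $t-z$ does not decrease along $\gamma$ in the exterior. Hence $\psi_n\le-3b$ at the point where $\gamma$ leaves the core. By (19), that point has $z>-\ell$. So there is an earlier parameter interval $I$ during which $\gamma$ lies over $B$ and $z$ passes from $-\ell-1$ to $-\ell$.

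For $n$ large, every such generator satisfies $s_2\le2s_1$ whenever $s_1\in I$ and $\gamma(s_2)$ lies over $Q$. To see this, rescale $s$ so that $dt/ds=1$ at $s_1$, which does not affect the ratio. The functions $\varphi_n$ are uniformly bounded on $B$ and $Q$, being $C$-Lipschitz and equal at one point. So $\gamma'(s_1)$ lies in a fixed compact set of null vectors, and $t(\gamma(s_2))$ is bounded. By compactness, $s_2-s_1\le s_*$ for some constant $s_*$.

By null completeness, the geodesics with these initial tangents, followed backwards for an affine length $s_*$, fill a compact set. For large $n$ this set does not contain $P_n$. Hence $s_1>s_*$, and $s_2\le2s_1$ follows.

Now label the generators by $\omega\in S^2$, and let $\mathcal A(\omega,s)\,d\omega$ be the area element of the light cone. Before the cut point there are no conjugate points. The Raychaudhuri equation and the NEC make $\sqrt{\mathcal A}$ concave, so $\mathcal A/s^2$ does not increase. Thus

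$$\mathcal A(\omega,s_2)\le4\,\mathcal A(\omega,s_1). \tag{20}$$

Before their cut points, distinct generators do not meet [18]. Their projections cover $X$ up to a set of measure zero. Pulling back the contraction of $\partial_t$ with the volume form gives, for $Z\subset X$,

$$\int_Zw\,d{\rm vol}_{\bar h}=\int_{S^2}V_Z(\omega)\,d\omega,\qquad V_Z(\omega)=\int|g(\partial_t,\gamma')|\,\mathcal A\,ds.$$

The last integral runs over the part of the generator that precedes the cut point and lies over $Z$.

Over $Q$ we have $|g(\partial_t,\gamma')|\,ds=dt$. A generator spends a time at most $2R_1$ there, since it travels at most $R_1$ along $z$ and at most $R_1$ outwards across $\Lambda$. On $I$, (18) gives $\int_I|g(\partial_t,\gamma')|\,ds\ge1/C_1$. Combining these facts with (20),

$$V_Q(\omega)\le8R_1\min_I\mathcal A\le8R_1C_1V_B(\omega).$$

The inequality $V_Q\le8R_1C_1V_B$ is trivial for generators that miss the interior of $Q$. Integrating it over $\omega$, we find

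$$R_1\cdot\pi\lambda(R_1^2-R^2)\le8R_1C_1^2\,{\rm Area}(D).$$

This is false for large $R_1$, which proves the claim. Reversing $z$ gives the same statement for $t+z$.

### B. Two null foliations

For each $c\in\mathbb R$, consider the exterior null geodesic $\gamma_c$ given by $t-z=c$ at a fixed transverse position. By the claim it is achronal. We now apply the following result.

*Null splitting theorem* (Galloway [13]). In a null geodesically complete space-time obeying the NEC, let $\gamma$ be an inextendible achronal null geodesic. Then the component of $\partial I^+(\gamma)$ containing $\gamma$ is a smooth, closed, achronal, totally geodesic null hypersurface.

In our case $\partial I^+(\gamma_c)$ is a connected graph, $t=\phi_c(y)$. So $\phi_c$ is smooth. It is nondecreasing in $c$, because $\gamma_{c'}\subset I^+(\gamma_c)$ for $c'>c$.

In local coordinates on $X$, a graph is totally geodesic precisely when

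$$\partial_i\partial_j\phi=F_{ij}(y,\phi,d\phi), \tag{21}$$

where the smooth functions $F_{ij}$ are built from the Christoffel symbols of $g$. Along any path in $X$, this is an ordinary differential system for $(\phi,d\phi)$. A solution on a connected open set is therefore determined by its value and differential at one point, and depends smoothly on them.

The functions $\phi_c$ and $c+z$ agree to first order along $\gamma_c$, since a null hypersurface containing $\gamma_c$ has tangent space $\gamma_c'^\perp$ there. Hence $\phi_c=c+z$ throughout the exterior, and $\phi_c(y)$ is jointly smooth in $(c,y)$.

The function $\partial_c\phi_c\ge0$ satisfies the linearization of (21). At a zero its differential would vanish too, so it would vanish identically. But it equals $1$ in the exterior, and so it is positive everywhere. The Lipschitz bound also shows that $\phi_c-c-z$ is bounded.

Consequently there is a smooth function $u$ on $M$, with $\partial_tu>0$, whose level sets are these hypersurfaces. It equals $t-z$ in the exterior and differs from $t-z$ by a bounded amount in the core. In the same way we obtain a function $v$ extending $t+z$.

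The differentials $du$ and $dv$ are nowhere proportional. Otherwise two solutions of (21) would be tangent at a point and hence identical, which is false in the exterior.

### C. The form of the metric

Define $N>0$ by $g(\nabla u,\nabla v)=-2/N^2$, and put

$$L=-\tfrac12N^2\nabla u,\qquad\underline L=-\tfrac12N^2\nabla v.$$

Then $Lu=\underline Lv=0$ and $Lv=\underline Lu=1$. Both fields are null and normal to the spacelike surfaces $\Sigma_{u,v}$ on which $u$ and $v$ are constant.

In the exterior $N=1$, and the two fields are $\frac12(\partial_t\pm\partial_z)$. They therefore preserve the core. On the core the map $(u,v)$ is proper, so both fields are complete. Following one flow and then the other identifies $M$ with $\mathbb R^2\times\Sigma_{0,0}$. In particular, each $\Sigma_{u,v}$ is connected and meets the core in a compact set.

The level sets of $u$ and $v$ are totally geodesic. So the flows of $L$ and $\underline L$ map the surfaces $\Sigma_{u,v}$ isometrically onto one another. The commutator of the two flows is then an isometry of a connected surface which fixes its exterior part pointwise. Such an isometry is the identity, so the flows commute. We conclude that

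$$g=-N(u,v,x)^2\,du\,dv+h(x),\qquad L=\partial_v,\quad\underline L=\partial_u.$$

It remains to remove the dependence of $N$ on $u$ and $v$. The Raychaudhuri equation on a totally geodesic null hypersurface gives ${\rm Ric}(L,L)=0$. For $e$ a unit vector tangent to $\Sigma_{u,v}$, the vector $L+\epsilon e+\epsilon^2N^{-2}\underline L$ is null. Applying the NEC to it for both signs of $\epsilon$ gives ${\rm Ric}(L,e)=0$.

With $A=\ln N$, the relevant Christoffel symbols are $\Gamma^v_{vv}=2\partial_vA$ and $\Gamma^a_{bi}=\delta^a_b\,\partial_iA$, where now $a,b\in\{u,v\}$. They give

$$R_{vi}=-\partial_i\partial_vA.$$

Thus $\partial_vA$ is constant on each $\Sigma_{u,v}$. It vanishes in the exterior, and hence everywhere. Likewise $\partial_uA=0$. Taking $(u+v)/2$ and $(v-u)/2$ as the new coordinates $t$ and $z$ gives (5). This proves Theorem 3. ∎

## VI. Cosmic strings

Theorems 1–3 together establish the three statements of the Introduction. They also show that no source with an angular excess, $\lambda>1$, obeys the NEC. Let us now translate them into the language of distributions.

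Fix $\lambda<1$. Take any sequence of sources $g_n$ obeying the WEC, with core radii $R_n\to0$. The constants in (4) may depend on $n$. By Theorems 3 and 1(a), each source has the form (5) on $\mathbb R^4$, with its core occupying $\rho\le R_n$. By (3) we may pass to a subsequence whose masses $\mu_n$ converge to some $\mu$.

The measures $U_nN_n^2\,dS_n$ are nonnegative, have total mass $\mu_n$, and have supports shrinking to a point. Hence, for every test function $\varphi$,

$$\int T^a_b[g_n]\,\varphi\,d{\rm vol}_{g_n}\ \longrightarrow\ -\mu\,\delta^a_b\int\varphi(t,z,0)\,dt\,dz. \tag{22}$$

The components $T^a_i$ vanish identically.

For the transverse trace, (7) gives $8\pi GN^2(p_1+p_2)=\Delta(N^2)$, whose integral is zero. The NEC gives $p_1+p_2\ge-2U$, so that

$$\int N^2|p_1+p_2|\,dS\le4\mu_n.$$

The transverse trace therefore tends to zero as a distribution.

We thus recover the form $T^t_t=T^z_z=-\mu\,\delta^{(2)}(\rho)$ for arbitrary cores. By Theorem 2, the possible limits $\mu$ fill exactly the closure of the interval (3). If the sources obey the SEC, then $p_1=p_2=0$, and the whole tensor converges to the distribution (2) of Dahia and Romero.

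For a small deficit $\alpha$, the interval (3) and the bound on $\mu_0$ become

$$|8\pi G\mu-\alpha|\le\frac{\alpha^2}{4\pi}+O(\alpha^3),\qquad0\le\alpha-8\pi G\mu_0\le\frac{\alpha^2}{4\pi}+O(\alpha^3).$$

The constant in the first inequality is optimal. For $\alpha=10^{-5}$, no core obeying the WEC can change the relation (2) by as much as one part in $10^6$.

Theorem 1 does not require the matter to have compact support. It therefore applies also to field-theoretic strings, such as the Abelian Higgs strings of [9], whenever they are asymptotically conical in the sense of Definition 2.

## VII. Final remarks

The product structure on which the distributional calculation of [4] rests need not be assumed. For smooth, complete and uniformly bounded sources, the null energy condition yields it up to a warp factor, and the strong energy condition removes that factor. The ambiguity found by Geroch and Traschen survives the dominant energy condition, and its extent for the coefficient $\mu$ is exactly (3).

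Three points are left open. First, Theorem 3 uses an exactly conical exterior and the bound (4). We have not proved a version for time-dependent metrics that only approach the cone at infinity. Second, our proof of (3) uses $U\ge0$, and we do not know whether the null energy condition alone suffices. Third, the integral of the trace-free transverse stress depends on a choice of frame inside the core. We make no claim about its thin limit, except that it vanishes under the strong energy condition.

## Appendix

We prove the lemma used in Section III.

**Lemma.** *Give the plane a complete metric for which the large circles $\rho={\rm const}$ are strictly convex. Let $S$ be a nonempty compact smooth domain, let $\hat S$ be $S$ with its holes filled, and let $d$ be the distance from $\hat S$. For all small $\eta$ there is a smooth closed disc $H\supset\hat S$ with the following properties:*

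*(i) the length of $\partial H$ is bounded independently of $\eta$;*

*(ii) the geodesic curvature $k$ of $\partial H$ is nonnegative;*

*(iii) $k>0$ only at points where $d<\eta$ and $\partial_nd>0$.*

**Proof.** The set $\hat S$ is a finite union of disjoint discs, and $d$ is smooth on $0<d<2\eta$. Choose a smooth nonincreasing function $F(d)\ge0$ which vanishes for $d\ge\eta$ and satisfies $e^F=d^{-2}$ near $d=0$. Multiply the metric by $e^{2F}$.

For $d_0$ small and a fixed large $\rho_0$, the compact surface $\Omega=\{d\ge d_0,\ \rho\le\rho_0\}$ has strictly convex boundary in the new metric. Let $\beta$ be a shortest loop in $\Omega$ freely homotopic to the outer circle. It is a smooth closed geodesic in the interior of $\Omega$.

A shortest loop in the nontrivial free homotopy class of a simple two-sided curve is embedded [19]. So $\beta$ bounds a disc $H$, which contains $\hat S$ by the homotopy condition. Since $F\ge0$, the original length of $\beta$ is at most that of the outer circle. This proves (i).

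In the original metric the geodesic equation reads

$$k=-F'(d)\,\partial_nd.$$

For (ii) and (iii) it is therefore enough to exclude a point $x\in\beta$ with $d(x)<\eta$ and $\partial_nd<0$.

At such a point, the shortest segment from $x$ to $\hat S$ would start outside $H$. It would meet $\beta$ again, for the first time at some point $x'$. The new length of the segment $xx'$ is $\int_{d(x')}^{d(x)}e^{F(r)}dr$, which is no greater than that of either arc of $\beta$ joining $x$ to $x'$.

Together with one of these arcs, the segment forms a Jordan curve in $\Omega$ enclosing $H$. This curve is homotopic to $\beta$ in $\Omega$, is no longer than $\beta$, and has a corner at $x$. Rounding the corner shortens it, which contradicts the choice of $\beta$. ∎
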